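# A Short Proof of the Central Limit Theorem for Linear Spectral Statistics of Renormalized Separable Sample Covariance Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of a Kronecker product covariance structure lead to separable sample covariance matrices whose dimension is negligible compared with the sample size. Yu, Xie and Zhou established a central limit theorem for the linear spectral statistics of these matrices. We give a short proof of their theorem, based on one integration by parts identity used three times. It needs no martingale limit theorem, tightness argument, Gaussian comparison, local law or prior bound on the extreme eigenvalues. The proof assumes only four moments and allows the dimension-to-sample-size ratio to vanish at any rate. It also covers a non-diagonal row covariance together with an arbitrary fourth moment.

## 1. Introduction

Many covariance tests are sums of a function over the sample eigenvalues. Since Bai and Silverstein (2004), they have been calibrated in high dimensions by central limit theorems for such sums. For matrix-variate data with Kronecker product covariance, pooling the columns of all observations gives an effective sample size $n$ much larger than the dimension $p$. The relevant matrix is then

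$$
S=(np)^{-1/2}\big\{A^{1/2}XBX'A^{1/2}-(\operatorname{tr}B)A\big\},\qquad p/n\to0, \tag{1}
$$

where $X$ is a $p\times n$ matrix with independent entries, and $A$ and $B$ are the row and column covariance matrices.

When $A$ and $B$ are identity matrices, Bai and Yin (1988) found the limiting spectral distribution of $S$, and Bao (2015) and Chen and Pan (2015) obtained the fluctuations. Wang and Paul (2014) found the limiting distribution for general $A$ and $B$. Qiu et al. (2021) treated the fluctuations for $A=I$ and $p^2=O(n)$. Ding and Wang (2023) studied an uncentered version with $A=I$, diagonal $B$, all moments finite, and $n$ of the order of a power of $p$. The results of Bai et al. (2019), Hazarika and Paul (2026) and Ren et al. (2026) on separable models require $p/n$ to have a positive limit.

The central limit theorem for (1) is due to Yu, Xie and Zhou (2023), and theirs is the only proof we know. They handle the random part by a martingale decomposition and a tightness argument, and the mean by iterated expansions. They estimate the parts of the contour near the real axis separately, using a bound on $\|S\|$ that rests on Chen and Pan (2012). Non-diagonal $A$ is reached by a Gaussian interpolation adapted from Bai et al. (2019).

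Our first contribution is to replace these steps by a single identity, Lemma 3 below. Three choices of a test matrix in it give the deterministic equivalent of the resolvent, that of a product of two resolvents, and a differential equation for the characteristic function. The last contains both the mean and the variance. The bound on $\|S\|$ follows afterwards, from the test function $f=1$.

Our second contribution is a wider statement. Four moments suffice, and the assumption that $A$ is diagonal or that the fourth moment equals 3 can be dropped. Ren et al. (2026) recently removed this kind of restriction when $p/n$ has a positive limit.

The tools have a long history.

- Cumulant expansions of resolvents go back to Khorunzhy et al. (1996). Lytova and Pastur (2009) combined them with a differential equation for the characteristic function, and Bao (2015) used that method when $p/n\to0$.
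- Closest to our argument are Landon and Sosoe (2020), Li et al. (2021) and Ding and Wang (2023). They add the Helffer–Sjöstrand formula, but take local laws as input. Li et al. (2021) also use an equation for two resolvents.
- Our treatment of $B$ follows the Gaussian calculation of Hachem et al. (2008), and the stability argument is of the kind used by Hachem et al. (2007).
- Locating the spectrum with a smooth test function is an idea of Haagerup and Thorbjørnsen (2005). The truncation is a variant of Lemma 7.6 of Erdős et al. (2012).

What we add is an arrangement of these tools in which, for the model (1), the trivial bound on the resolvent controls all error terms.

Section 2 states the results and Section 3 comments on them. The proofs are in Appendices A to F.

## 2. Linear spectral statistics

### 2.1 Preliminary results

**Condition 1.** In (1), assume the following.

1. The entries $x_{jk}$ of $X$ are independent copies of a real random variable with mean 0, variance 1 and fourth moment $\nu_4<\infty$.
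2. $p\to\infty$ and $p/n\to0$.
3. $A$ and $B$ are deterministic, real symmetric and non-negative definite, with uniformly bounded eigenvalues $a_1\ge\dots\ge a_p$ and $b_1\ge\dots\ge b_n$. Their spectral distributions converge, and neither limit is the point mass at 0.

This is the condition of Yu et al. (2023), except that they require $4+\delta_0$ moments. Write

$$
\tau=(p/n)^{1/2},\qquad \beta=\frac1n\operatorname{tr}B^2,\qquad \kappa=\frac{\nu_4-3}{n}\sum_{k=1}^nB_{kk}^2,\qquad \langle M\rangle=\frac1p\operatorname{tr}M .
$$

Put $c=\limsup a_1b_1$ and $\mathcal I=[-2c,2c]$, and let

$$
\Gamma_z[u]=-(zI+uA)^{-1},\qquad C[s]=B(I+\tau sB)^{-1},\qquad \Phi(s)=\frac sn\operatorname{tr}(BC[s]).
$$

For $z\in\mathbb C^+$, define $s_p(z)\in\mathbb C^+$ and $m_p(z)$ by

$$
s_p=\langle A\Gamma^0_z\rangle,\qquad m_p=\langle\Gamma^0_z\rangle,\qquad\text{where }\Gamma_z^0=\Gamma_z[\beta s_p]. \tag{2}
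$$

As in Yu et al. (2023), this definition uses a fact from Wang and Paul (2014). Let $\beta>0$, and let the spectral distribution of $A$ be any compactly supported law on $[0,\infty)$ other than the point mass at 0. Then the equation for $s_p$ has exactly one solution in $\mathbb C^+$, and $m_p$ is the Stieltjes transform of a distribution $F_p$.

**Lemma 1.** *Fix $\epsilon>0$ and let $\Omega=\{z:\operatorname{dist}(z,\mathcal I)>\epsilon\}$. There are $\delta,r>0$ such that the following hold for large $p$, uniformly in $z\in\Omega$.*

*(a) The function $s_p$ extends analytically to $\Omega$, with $s_p(\bar z)=\overline{s_p(z)}$, $\|\Gamma^0_z\|\le1/\delta$ and $\beta\langle A^2\Gamma^0_z\Gamma_z^{0*}\rangle\le1-\delta$.*

*(b) For $|d|<\delta r/4$, the equation*

$$
u=\Phi(\langle A\Gamma_z[u]\rangle)+d \tag{3}
$$

*has exactly one solution $u(z,d)$ with $|u-\beta s_p(z)|\le r$. It is analytic in $(z,d)$ and equals $\beta s_p(z)+O(\tau+|d|)$.*

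We now recall the centering of Yu et al. (2023). Let $\tilde\epsilon_k(z)=\{z+a_k\beta s_p(z)\}^{-1}$ and

$$
\mathcal A_p=\kappa+\frac{\beta}{1-\beta p^{-1}\sum_ka_k^2\tilde\epsilon_k^2},\qquad 
\mathcal D_p(x)=\frac1p\sum_{k=1}^p\frac{a_k\tilde\epsilon_k}{1-xa_k\tilde\epsilon_k}.
$$

Let $\mathcal Y_p(z)$ be the solution of order $o(1)$ of

$$
x=\beta\Big\{s_p+\frac{\mathcal A_p}{p^2}\sum_{k=1}^pa_k^3\tilde\epsilon_k^3\Big\}+\frac1n\sum_{j=1}^n\frac{b_j^2\mathcal D_p(x)}{1-\tau b_j\mathcal D_p(x)} . \tag{4}
$$

Its existence and uniqueness are checked in Appendix F. Put

$$
\mathcal X_p=-\frac{\mathcal A_p}{p^2}\sum_{k=1}^pa_k^2\tilde\epsilon_k^3-\frac{\mathcal Y_p}{p}\sum_{k=1}^p\frac{a_k\tilde\epsilon_k^2}{1-\mathcal Y_pa_k\tilde\epsilon_k}.
$$

Let $\mathcal M$ be the class of functions analytic near $\mathcal I$. For $f\in\mathcal M$, take a closed rectangle in the domain of $f$ that is symmetric about the real axis and has $\mathcal I$ in its interior. Let $\mathcal C$ be its positively oriented boundary, and take $\epsilon<\operatorname{dist}(\mathcal C,\mathcal I)$ in Lemma 1. Define

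$$
G_p(f)=\operatorname{tr}f(S)-p\int f\,dF_p+\frac p{2\pi i}\oint_{\mathcal C}f(z)\mathcal X_p(z)\,dz .
$$

If an eigenvalue falls outside the domain of $f$, give $\operatorname{tr}f(S)$ any value. We shall see that the probability of this event tends to zero.

**Theorem 1** (Yu, Xie and Zhou). *Suppose that Condition 1 holds, and that $A$ is diagonal or $\nu_4=3$. For $f_1,\dots,f_l\in\mathcal M$, the vector $(G_p(f_1),\dots,G_p(f_l))$ converges in distribution to a centered Gaussian vector $(Y(f_1),\dots,Y(f_l))$ with*

$$
\operatorname{cov}\{Y(f_j),Y(f_k)\}=-\frac1{4\pi^2}\oint\oint f_j(z)f_k(w)\Lambda(z,w)\,dz\,dw .
$$

*The contours enclose $\mathcal I$, and $\Lambda=\partial_z\partial_w\lim_p p^{-1}\sum_{k=1}^p\vartheta_k$, where*

$$
\vartheta_k=a_k^2\tilde\epsilon_k(z)\tilde\epsilon_k(w)\Big\{\frac{2\beta^2\Pi_{k-1}}{1-\beta\Pi_{k-1}}+\kappa+2\beta\Big\},\qquad 
\Pi_k=\frac1p\sum_{j\le k}a_j^2\tilde\epsilon_j(z)\tilde\epsilon_j(w).
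$$

As in the original, the statement presupposes that the limit defining $\Lambda$ exists. It does whenever $\kappa$ converges.

**Remark 1.** In the main text of arXiv:2105.12975, the term containing $\mathcal A_p$ in (4) carries a minus sign. The derivation in Section G.2 of the supplement there has the plus sign, which we use. The minus sign is a misprint: with it, for identity $A$ and $B$, the limit of $G_p(x^4)$ would have mean $2(\nu_4-2)$. See the end of Appendix F.

### 2.2 General row covariance and fourth moment

Let $u(z)=u(z,0)$, $\Gamma_z=\Gamma_z[u(z)]$ and $s(z)=\langle A\Gamma_z\rangle$, so that $u=\Phi(s)$. Define

$$
q(z,w)=\langle A^2\Gamma_z\Gamma_w\rangle,\qquad \ell=-\log(1-\beta q),\qquad 
h(z,w)=\frac\kappa p\sum_{j=1}^p(A\Gamma_z)_{jj}(A\Gamma_w)_{jj}.
$$

Lemma 1 gives $\Gamma_z=\Gamma_z^0+O(\tau)$, so $|\beta q|\le1-\delta/2$ for large $p$ by the Cauchy–Schwarz inequality. Thus $\ell$ and $h$ are bounded, symmetric and analytic on $\Omega^2$. Put

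$$
\begin{aligned}
L_p(f)&=\operatorname{tr}f(S)+\frac p{2\pi i}\oint_{\mathcal C}f(z)\langle\Gamma_z\rangle\,dz,\\
\mu_p(f)&=-\frac1{2\pi i}\oint_{\mathcal C}f(z)\,\partial_z(\ell+h)(z,w)\big|_{w=z}\,dz,\\
v_p(f)&=-\frac1{4\pi^2}\oint_{\mathcal C}\oint_{\mathcal C}f(z)f(w)\,\partial_z\partial_w(2\ell+h)\,dz\,dw .
\end{aligned}
$$

**Theorem 2.** *Under Condition 1, any fixed neighborhood of $\mathcal I$ contains all eigenvalues of $S$ with probability tending to one. If $f\in\mathcal M$ is real on the real axis, then for every real $t$,*

$$
\mathbb E e^{itL_p(f)}-\exp\{it\mu_p(f)-t^2v_p(f)/2\}\to0 .
$$

## 3. Discussion

The fourth moment enters Theorem 2 only through $h$. This function involves the diagonal entries of $A\Gamma_z$, and hence the eigenvectors of $A$, as in Najim and Yao (2016). Each of the two alternatives in Theorem 1 gives $h=\kappa q$, which is their only role.

Equation (4) is equation (3) with a shift $d$ of order $1/p$. This is why no expansion in powers of $\tau$ is needed, however slowly $p/n$ vanishes.

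We locate the spectrum only in probability. That suffices for convergence in distribution, and we make no claim about almost sure bounds.

## Appendix A. Outline of the proof

Appendix B proves Lemma 1. Appendix C cuts off the test function, truncates the entries and proves the main identity. Appendix D applies the identity to one resolvent and to two. Appendix E applies it once more to prove Theorem 2. Appendix F is a deterministic calculation that converts Theorem 2 into Theorem 1.

We write $|M|^2=MM^*$, $e_j$ for the coordinate vectors, and $E_j=e_je_j'$. A prime on a matrix or vector is the transpose, and a dot is $\partial_z$. Let $N=(np)^{1/2}$ and

$$
W_C=N^{-1}\{XCX'-(\operatorname{tr}C)I\},\qquad W=W_B,\qquad S=A^{1/2}WA^{1/2},
$$

$$
R_z=(S-zI)^{-1},\qquad \hat R_z=A^{1/2}R_zA^{1/2},\qquad \hat s=\langle AR_z\rangle,\qquad \Delta_z=R_z-\Gamma_z .
$$

## Appendix B. Proof of Lemma 1

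Every $z\in\Omega$ satisfies $|z|>2c+\epsilon/2$ or $|\Im z|>\epsilon/2$.

Suppose first that $|z|>2c+\epsilon/2$. For $|s|\le1/b_1$ and large $p$, the inequality $\beta\le b_1^2$ gives $|z+\beta sa_k|\ge a_1b_1+\epsilon/4$. Hence $\|\Gamma_z[\beta s]\|\le4/\epsilon$ and $b_1\|A\Gamma_z[\beta s]\|\le1-\delta$ for some $\delta>0$.

The map $s\mapsto\langle A\Gamma_z[\beta s]\rangle$ has derivative $\beta\langle A^2\Gamma_z[\beta s]^2\rangle$, so it is a contraction of this disc. Its fixed point is analytic in $z$ and respects conjugation. For $\Im z>0$ the map sends the upper half of the disc into $\mathbb C^+$, so the fixed point is $s_p$. This gives (a) in the first region.

At the remaining points $z$ is bounded, and by conjugation we may assume $\Im z>\epsilon/2$. Then $\|\Gamma_z^0\|\le2/\epsilon$, so $s_p$ is bounded. The imaginary part of (2) reads

$$
\{1-\beta\langle A^2|\Gamma^0_z|^2\rangle\}\,\Im s_p=\langle A|\Gamma^0_z|^2\rangle\,\Im z .
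$$

The right side is bounded below because $\liminf\langle A\rangle>0$. This gives the inequality in (a). Analyticity follows from the implicit function theorem and uniqueness.

For (b), note that $\Phi(s)=\beta s+O(\tau)$ and $\Phi'(s)=\beta+O(\tau)$ for bounded $s$. On the disc $|u-\beta s_p|\le r$, the right side of (3) has derivative $\beta\langle A^2(\Gamma_z^0)^2\rangle+O(r+\tau)$. Its modulus is at most $1-\delta/2$ for small $r$ and large $p$. The center of the disc is moved by $d+O(\tau)$. The contraction principle gives (b). ∎

Differentiating the definitions of $\Gamma_z$, $s$ and $u$ gives $\dot\Gamma_z=(I+\dot uA)\Gamma_z^2$, $\dot s=\langle A\Gamma_z^2\rangle+\dot u\,q(z,z)$ and $\dot u=\Phi'(s)\dot s$. Therefore

$$
\dot u=\beta\dot s+O(\tau)=\frac{\beta\langle A\Gamma_z^2\rangle}{1-\beta q(z,z)}+O(\tau). \tag{5}
$$

## Appendix C. Truncation and the main identity

### C.1 Cutting off the test function

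Let $f\in\mathcal M$ be real on the real axis. Choose smooth $[0,1]$-valued bump functions $\chi$ and $\chi_0$, with $\chi_0$ even. They are equal to 1 near the horizontal and the vertical projection of the rectangle, respectively, and the product of their supports lies in the domain of $f$. Put

$$
\tilde\chi(x+iy)=\sum_{m\ge0}\chi^{(m)}(x)\frac{(iy)^m}{m!}\chi_0(\gamma_my),\qquad \rho=\pi^{-1}f\,\bar\partial\tilde\chi ,
$$

where $1=\gamma_0<\gamma_1<\cdots$ increase fast enough. This is the usual almost analytic extension (Dimassi and Sjöstrand, 1999, Chapter 8). The function $\rho$ is smooth, has compact support outside the rectangle, and vanishes to infinite order on $\mathbb R$.

For real $x$, and for $g$ analytic on $\Omega$, the Cauchy–Pompeiu and Green formulas give

$$
(f\chi)(x)=\int\frac{\rho(z)}{x-z}\,d^2z,\qquad \int\rho g\,d^2z=-\frac1{2\pi i}\oint_{\mathcal C}fg\,dz . \tag{6}
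$$

We work with the real random variable

$$
L=\int\rho(z)\operatorname{tr}\Delta_z\,d^2z=\operatorname{tr}(f\chi)(S)+\frac p{2\pi i}\oint_{\mathcal C}f(z)\langle\Gamma_z\rangle\,dz ,
$$

and write $\xi=e^{itL}$ and $\varphi(t)=\mathbb E\xi$.

**Convention.** Until the end of Appendix E, $z$ and $w$ are non-real points of the support of $\rho$, and $t$ lies in a bounded interval. The symbols $O$ and $o$ and the word "bounded" allow a factor that is a fixed power of $|\Im z\,\Im w|^{-1}$. They are otherwise uniform. Thus $R_z$ is bounded, and every estimate may be integrated against $\rho$ or its derivatives.

### C.2 Truncation

**Lemma 2.** *After changing $X$ on an event of probability $o(1)$, we may assume that its entries are independent and identically distributed, with*

$$
|x|\le\sqrt N,\qquad \mathbb Ex=0,\qquad \mathbb Ex^2=1,\qquad \mathbb Ex^4\to\nu_4,\qquad \mathbb E|x|^5=o(\sqrt N).
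$$

*Proof.* Let $\hat x=x1_{\{|x|\le\sqrt N\}}$ and $\alpha=\mathbb E(x^2-\hat x^2)=o(1/N)$. If $\alpha=0$, keep $x$. Otherwise put $\pi_0=\alpha/(N-1+\alpha)=o(N^{-2})$.

Replace $x$ by $\hat x$ with probability $1-\pi_0$. With probability $\pi_0$, replace it by a variable with values $\pm\sqrt N$ and mean $-(N-1)\mathbb E\hat x/\alpha$. Such a variable exists because $|\mathbb E\hat x|\le\alpha/\sqrt N$. The result has mean 0 and second moment $(1-\pi_0)(1-\alpha)+\pi_0N=1$. The last two assertions follow by dominated convergence.

Do this independently for the $N^2$ entries. Each changes with probability at most $\pi_0+\mathbb P(|x|>\sqrt N)=o(N^{-2})$. ∎

For a bounded deterministic $n\times n$ matrix $C$, each entry of $W_C$ has mean 0 and variance $O(1/p)$. Hence

$$
\mathbb E\langle|W_C|^2\rangle=O(1). \tag{7}
$$

Put

$$
y_k=XBe_k,\qquad \tilde y_k=XCe_k,\qquad \omega_k=N^{-1}(\|y_k\|+\|\tilde y_k\|),\qquad \lambda_k=\omega_k+N^{-1/2}.
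$$

The coordinates of $y_k$ are independent, as are those of $\tilde y_k$. By Rosenthal's inequality they have fourth moments $O(1)$ and sixth moments $O(\mathbb Ex^6)=O(N)$. Expanding powers of the squared norms gives $\mathbb E\|y_k\|^4=O(p^2)$ and $\mathbb E\|y_k\|^6=O(p^3+pN)$, and likewise for $\tilde y_k$. Since $p\le N$,

$$
\mathbb E\omega_k^4=O(n^{-2}),\qquad \mathbb E\lambda_k^6=O(N^{-3}). \tag{8}
$$

Moving one entry of $X$ within $[-\sqrt N,\sqrt N]$ changes $\lambda_k$ by at most a bounded factor.

### C.3 The main identity

Write $D$ for differentiation with respect to $W$, and $\rho_1=\partial\rho/\partial(\Re w)$. The resolvent identity and an integration by parts in $w$ give

$$
DR_z[V]=-R_zA^{1/2}VA^{1/2}R_z,\qquad D\xi[V]=it\xi\operatorname{tr}(JV),\qquad J=\int\rho_1(w)\hat R_w\,d^2w . \tag{9}
$$

We use these formulas for non-symmetric $V$ as well.

Let $H$ be $\xi$ times a product of at most two resolvents and some bounded deterministic matrices. By (9), each derivative either cuts a matrix product at a resolvent or brings down a factor $it\operatorname{tr}(JV)$. This has the following consequence.

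> $(*)$ For $r\le4$ and vectors $g_0,\dots,g_{2r+1}$, the scalar $g_0'D^rH[g_1g_2',\dots,g_{2r-1}g_{2r}']g_{2r+1}$ is a sum of boundedly many terms. Up to integrations against $\rho_1$, each term is a bounded scalar times $r+1$ factors of the form $g_a'Qg_b$. Every vector occurs once, and the matrices $Q$ are bounded and do not depend on the vectors.

Define the matrix $\nabla H$ by

$$
(\nabla H)_{ml}=\frac1p\sum_j\big(DH[e_je_m'+e_me_j']\big)_{jl}.
$$

A term $Q_1VQ_2$ in $DH[V]$ contributes $\langle Q_1\rangle Q_2+p^{-1}Q_1'Q_2$ to $\nabla H$. A term $\operatorname{tr}(JV)Q$ contributes $2p^{-1}JQ$, because $J$ is symmetric.

**Lemma 3.** *Let $\sigma$ be a deterministic number such that $\sigma$, $C=C[\sigma]$ and $\Gamma^\sigma=\Gamma_z[\Phi(\sigma)]$ are bounded. Let $K=\xi M$ or $K=\xi AR_wM$, with $M$ bounded and deterministic. Put*

$$
H=A^{1/2}R_zK\Gamma^\sigma A^{1/2},\qquad P=n^{-1}XBCX'.
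$$

*Then*

$$
\mathbb E\operatorname{tr}K(R_z-\Gamma^\sigma)=-\mathbb E\operatorname{tr}\{(\nabla H+\sigma H)P\}-\frac\kappa p\sum_{j}\mathbb E(DH[E_j])_{jj}+o(1). \tag{10}
$$

*Moreover, for every bounded random matrix $Q$,*

$$
\langle QP\rangle=\beta\langle Q\rangle+O(\tau)\quad\text{in }L^2. \tag{11}
$$

*Proof.* We have $C+\tau\sigma BC=B$ and $P=n^{-1}\operatorname{tr}(BC)I+\tau W_{BC}$. Together with (7), these give (11). They also give $W_C+\sigma P=W+\Phi(\sigma)I$. Since $S+\Phi(\sigma)A=R_z^{-1}-(\Gamma^\sigma)^{-1}$, it follows that

$$
\operatorname{tr}H(W_C+\sigma P)=-\operatorname{tr}K(R_z-\Gamma^\sigma).
$$

It therefore suffices to prove

$$
\mathbb E\operatorname{tr}HW_C=\mathbb E\operatorname{tr}\{(\nabla H)P\}+\frac\kappa p\sum_j\mathbb E(DH[E_j])_{jj}+o(1). \tag{12}
$$

Let $x$ be as in Lemma 2, with cumulants $\kappa_3$ and $\kappa_4$. For a smooth function $\phi$,

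$$
\mathbb Ex\phi(x)=\mathbb E\phi'(x)+\frac{\kappa_3}2\mathbb E\phi''(x)+\frac{\kappa_4}6\mathbb E\phi'''(x)+O\Big(\mathbb E|x|^5\sup_{|y|\le\sqrt N}|\phi^{(4)}(y)|\Big).
$$

Indeed, the formula is exact for cubic polynomials, and Taylor's theorem bounds the rest.

Apply it to $x=x_{jk}$ and $\phi=N^{-1}e_j'H\tilde y_k$, conditionally on the other entries, and sum over the $N^2$ pairs $(j,k)$. The left sides add up to $N^{-1}\mathbb E\operatorname{tr}HXCX'$. With $\partial=\partial/\partial x_{jk}$,

$$
\partial W=U=N^{-1}(e_jy_k'+y_ke_j'),\qquad \partial^2W=2N^{-1}B_{kk}E_j,\qquad \partial^3W=0,
$$

$$
\partial^r\phi=N^{-1}\big\{e_j'(\partial^rH)\tilde y_k+rC_{kk}(\partial^{r-1}H)_{jj}\big\}.
$$

*First derivatives.* These sum exactly to $N^{-1}\operatorname{tr}C\operatorname{tr}H+\operatorname{tr}\{(\nabla H)P\}$. The first part is the centering in $W_C$.

*Second derivatives.* We have

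$$
\partial^2\phi=N^{-1}e_j'D^2H[U,U]\tilde y_k+2N^{-2}B_{kk}e_j'DH[E_j]\tilde y_k+2N^{-1}C_{kk}(DH[U])_{jj}.
$$

Expand the first term by $(*)$. The vector $e_j$ occurs three times. Since three is odd, some factor pairs $e_j$ with $y_k$ or $\tilde y_k$. For such a factor use $\sum_j|e_j'Qy|\le\sqrt p\,\|Q\|\|y\|$, and bound the other factors by norms. By (8), the total in $L^1$ is $O(\sqrt p\sum_k\mathbb E\omega_k^3)=O(\tau)$.

The other two terms are linear in $\tilde y_k$ and $y_k$, so we sum over $k$ first. Both $\sum_kB_{kk}\tilde y_k$ and $\sum_kC_{kk}y_k$ have the form $Xg$, with $g$ deterministic and $\|g\|^2=O(n)$. Hence $\mathbb E\|Xg\|^2=p\|g\|^2=O(N^2)$. After summing over $j$, these terms contribute $O(pN^{-2}N)=O(\tau)$.

*Third derivatives.* By $(*)$,

$$
\partial^3\phi=6N^{-2}B_{kk}C_{kk}(DH[E_j])_{jj}+O(\omega_k^4+\omega_k^2/N).
$$

By (8), the errors sum to $O(\tau^2+\tau)$ in $L^1$. Since $\kappa_4n^{-1}\sum_kB_{kk}C_{kk}=\kappa+o(1)$, the main terms give the $\kappa$ term of (12).

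*Remainders.* By $(*)$, $\partial^4\phi=O(\lambda_k^5)$, uniformly in the value of $x_{jk}$. By Lemma 2 and (8), the remainders sum to $N^2\cdot o(N^{1/2})\cdot O(N^{-5/2})=o(1)$.

This proves (12). ∎

## Appendix D. One and two resolvents

### D.1 One resolvent

**Lemma 4.** *For bounded deterministic $M$, $M_1$ and $M_2$,*

$$
\mathbb E|\operatorname{tr}M\Delta_z|^2=O(1),\qquad \sum_j\mathbb E|(M_1\Delta_zM_2)_{jj}|^2=O(1).
$$

*Proof.* The second bound follows from the first. Take $M=M_2\operatorname{diag}(\pm1,\dots,\pm1)M_1$ and average over independent signs. For the first bound we may assume $\eta=\Im z>0$, by conjugation.

*Variance.* Expanding $\phi$ and $\phi'$ at 0 gives

$$
\operatorname{var}\phi(x)\le4\mathbb E|\phi'(x)|^2+O\Big(\sup_{|y|\le\sqrt N}|\phi''(y)|^2\Big).
$$

Let $F=\operatorname{tr}MR_z$ and $Q=A^{1/2}R_zMR_zA^{1/2}$. Then $\partial F=-N^{-1}\{(Q+Q')XB\}_{jk}$. Also $\partial^2F=O(\lambda_k^2)$, because $\partial W$ and $\partial^2W$ have rank at most two; here we take $C=B$ in $\lambda_k$.

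The Efron–Stein inequality bounds $\operatorname{var}F$ by the sum of the expected variances in the single entries. With (8), it yields

$$
\operatorname{var}F=O\Big(N^{-2}\mathbb E\operatorname{tr}XX'+p\sum_k\mathbb E\lambda_k^4\Big)=O(1). \tag{13}
$$

*Mean.* Take $\sigma=\mathbb E\hat s$, which is bounded. By Jensen's inequality,

$$
\Im\sigma=\eta\,\mathbb E\langle A|R_z|^2\rangle\ge\frac{\eta\langle A\rangle^2}{\mathbb E\langle A|S-zI|^2\rangle},
$$

so $1/\Im\sigma$ is bounded by (7). For real $b$ we have $|1+\tau b\sigma|\ge\Im\sigma/|\sigma|$, so $C[\sigma]$ is bounded. Also

$$
\Im\Phi(\sigma)=\Im\sigma\cdot n^{-1}\operatorname{tr}|C[\sigma]|^2\ge0,
$$

so $\|\Gamma^\sigma\|\le1/\eta$.

Apply Lemma 3 with $t=0$ and $K=M$. Here $DH[V]=-\hat R_zVH$, so

$$
\nabla H+\sigma H=-(\hat s-\sigma)H-p^{-1}\hat R_zH .
$$

By (13), $\hat s-\sigma=O(1/p)$ in $L^2$. Hence (10) and (11) give

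$$
\mathbb E\operatorname{tr}M(R_z-\Gamma^\sigma)=O(1). \tag{14}
$$

In particular, $d=\sigma-\langle A\Gamma^\sigma\rangle=O(1/p)$.

It remains to replace $\Gamma^\sigma$ by $\Gamma_z$. We have

$$
\Gamma^\sigma-\Gamma_z=(\sigma-s)\,n^{-1}\operatorname{tr}(C[\sigma]C[s])\,A\Gamma^\sigma\Gamma_z . \tag{15}
$$

Put $\theta(\sigma)=\langle A^2|\Gamma^\sigma|^2\rangle\,n^{-1}\operatorname{tr}|C[\sigma]|^2$. The identity

$$
\Im\langle A\Gamma^\sigma\rangle=\eta\langle A|\Gamma^\sigma|^2\rangle+\theta(\sigma)\Im\sigma
$$

shows that $\theta(\sigma)\le1+|d|/\Im\sigma$. Lemma 1 shows that $\theta(s)\le1-\delta/2$ for large $p$, uniformly in $z$.

Multiply (15) by $A$, take the normalized trace and use the Cauchy–Schwarz inequality. This gives

$$
|\sigma-s|\le|d|+|\sigma-s|\{\theta(\sigma)\theta(s)\}^{1/2}\le|d|+\Big(1-\frac\delta4\Big)|\sigma-s|+\frac{|d|\,|\sigma-s|}{\Im\sigma}.
$$

Since $|\sigma-s|/\Im\sigma$ is bounded, $\sigma-s=O(1/p)$. Then (15) gives $\|\Gamma^\sigma-\Gamma_z\|=O(1/p)$, and (13) and (14) finish the proof. ∎

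From now on, Lemma 3 is applied with $\sigma=s(z)$, so that $\Gamma^\sigma=\Gamma_z$.

### D.2 Two resolvents

**Lemma 5.** *For bounded deterministic $M$,*

$$
T(M):=\mathbb E\,\xi\langle R_zAR_wM\rangle=\frac{\varphi(t)\langle A\Gamma_z\Gamma_wM\rangle}{1-\beta q(z,w)}+o(1).
$$

*Proof.* Take $K=\xi AR_wM$. Then $H=\xi\hat R_zH_1$ with $H_1=A^{1/2}R_wM\Gamma_zA^{1/2}$, and

$$
DH[V]=-\hat R_zVH-\xi\hat R_z\hat R_wVH_1+it\operatorname{tr}(JV)H .
$$

So, in operator norm,

$$
\nabla H+sH=-(\hat s-s)H-\xi\langle R_zAR_wA\rangle H_1+O(1/p).
$$

Divide (10) by $p$. By (11) and Lemma 4, $\hat s-s=o(1)$ and $\langle H_1P\rangle=\beta\langle A\Gamma_z\Gamma_wM\rangle+o(1)$ in $L^2$. Lemma 4 also gives $\mathbb E\xi\langle\Gamma_zAR_wM\rangle=\varphi\langle A\Gamma_z\Gamma_wM\rangle+o(1)$. Therefore

$$
T(M)=\{\varphi+\beta T(A)\}\langle A\Gamma_z\Gamma_wM\rangle+o(1).
$$

Setting $M=A$ gives $\varphi+\beta T(A)=\varphi/(1-\beta q)+o(1)$, and the lemma follows. ∎

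## Appendix E. Proof of Theorem 2

### E.1 The characteristic function

Take $K=\xi M$ with $M=I+\dot u(z)A$, so that $M\Gamma_z^2=\dot\Gamma_z$. Now $DH[V]=-\hat R_zVH+it\operatorname{tr}(JV)H$, and (10) reads

$$
\begin{aligned}
\mathbb E\xi\operatorname{tr}\Delta_z+\dot u\,\mathbb E\xi\operatorname{tr}A\Delta_z
={}&\mathbb E\{\operatorname{tr}(A\Delta_z)\langle HP\rangle\}+\mathbb E\langle(\hat R_z-2itJ)HP\rangle\\
&+\frac\kappa p\sum_j\mathbb E(\hat R_z-itJ)_{jj}H_{jj}+o(1).
\end{aligned}\tag{16}
$$

By (11), Lemma 4 and (5),

$$
\langle HP\rangle=\beta\xi\langle A\dot\Gamma_z\rangle+o(1)=\dot u\,\xi+o(1)\quad\text{in }L^2 .
$$

Since $\operatorname{tr}A\Delta_z$ is bounded in $L^2$, the first term on the right of (16) cancels the second term on the left, up to $o(1)$. This is the reason for the choice of $M$.

By (11) and Lemma 5, with $z$ and $w$ interchanged,

$$
\mathbb E\langle\hat R_wHP\rangle=\beta\,\mathbb E\xi\langle R_wAR_zM\Gamma_zA\rangle+o(1)
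=\frac{\varphi\,\beta\langle A^2\dot\Gamma_z\Gamma_w\rangle}{1-\beta q(z,w)}+o(1)=\varphi\,\partial_z\ell(z,w)+o(1).
$$

By the second bound in Lemma 4,

$$
\frac\kappa p\sum_j\mathbb E(\hat R_w)_{jj}H_{jj}=\frac{\kappa\varphi}p\sum_j(A\Gamma_w)_{jj}(A\dot\Gamma_z)_{jj}+o(1)=\varphi\,\partial_zh(z,w)+o(1).
$$

Use these two formulas at $w=z$ for the terms containing $\hat R_z$. For the terms containing $J$, integrate them against $\rho_1(w)$ and integrate by parts. We obtain

$$
\mathbb E\xi\operatorname{tr}\Delta_z=\varphi(t)\Big\{\partial_z(\ell+h)\big|_{w=z}+it\int\rho(w)\,\partial_z\partial_w(2\ell+h)\,d^2w\Big\}+o(1).
$$

Now integrate against $\rho(z)$ and use (6). Since $\varphi'(t)=i\,\mathbb E\xi L$,

$$
\varphi'(t)=\{i\mu_p(f)-tv_p(f)\}\varphi(t)+o(1),
$$

uniformly for bounded $t$. The sequences $\mu_p(f)$ and $v_p(f)$ are bounded, and $\varphi(0)=1$. Hence

$$
\varphi(t)=\exp\{it\mu_p(f)-t^2v_p(f)/2\}+o(1). \tag{17}
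$$

### E.2 Removing the cutoff

Apply (17) to $f=1$. The integrands defining $\mu_p(1)$ and $v_p(1)$ are derivatives of single-valued functions. For $\mu_p(1)$ this holds because, by symmetry, the integrand is half the derivative of $(\ell+h)(z,z)$. So $\mu_p(1)=v_p(1)=0$.

Since $u$ is bounded on $\Omega$, we have $\langle\Gamma_z\rangle=-1/z+O(|z|^{-2})$ at infinity. Therefore $L=\operatorname{tr}\chi(S)-p$, and (17) says that

$$
\operatorname{tr}(1-\chi)(S)\to0\quad\text{in probability}.
$$

Every eigenvalue contributes a non-negative amount to this trace, and one outside the support of $\chi$ contributes 1. That support can be placed in any neighborhood of $\mathcal I$, which proves the first assertion of Theorem 2.

For general $f$, the function $\chi$ equals 1 near $\mathcal I$. So $L=L_p(f)$ with probability tending to one, and (17) gives the second assertion. By Lemma 2, both assertions also hold for the untruncated entries. ∎

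## Appendix F. Proof of Theorem 1

All estimates in this appendix are deterministic and uniform on $\Omega$. Under either alternative of Theorem 1, $h=\kappa q$.

### F.1 The mean

The eigenvalues of $\Gamma_z^0$ are $-\tilde\epsilon_k$. Substitute $u=\beta s_p-x$. Then $\mathcal D_p(x)=-\langle A\Gamma_z[u]\rangle$, and (4) becomes (3) with

$$
d=d_p=p^{-1}\beta\mathcal A_p\langle A^3(\Gamma_z^0)^3\rangle=O(1/p).
$$

By Lemma 1, equation (4) has exactly one solution with $|x|\le r$, namely $\mathcal Y_p=\beta s_p-u(z,d_p)=O(\tau+1/p)$. The same substitution gives

$$
m_p+\mathcal X_p=\langle\Gamma_z[u(z,d_p)]\rangle+p^{-1}\mathcal A_p\langle A^2(\Gamma_z^0)^3\rangle .
$$

Differentiating (3) gives $\partial_du(z,0)=\{1-\beta q(z,z)\}^{-1}+O(\tau)$. Also $\partial_u\Gamma_z[u]=A\Gamma_z[u]^2$. A first-order expansion in $d_p$, together with (5), yields

$$
\begin{aligned}
p\{m_p+\mathcal X_p-\langle\Gamma_z\rangle\}
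&=\mathcal A_p\{\langle A^2\Gamma_z^3\rangle+\dot u\langle A^3\Gamma_z^3\rangle\}+o(1)\\
&=\Big\{\kappa+\frac\beta{1-\beta q(z,z)}\Big\}\langle A^2\Gamma_z\dot\Gamma_z\rangle+o(1)\\
&=\partial_z(\ell+h)\big|_{w=z}+o(1).
\end{aligned}\tag{18}
$$

The function $m_p$ is analytic on $\Omega$ and real on $\Omega\cap\mathbb R$. So $F_p$ is supported inside $\mathcal C$, and $\int f\,dF_p=-(2\pi i)^{-1}\oint_{\mathcal C}fm_p\,dz$. With (18), this shows that

$$
G_p(f)=L_p(f)-\mu_p(f)+o(1). \tag{19}
$$

### F.2 The covariance

The definition of $\vartheta_k$ can be written as

$$
p^{-1}\vartheta_k=(\Pi_k-\Pi_{k-1})\Big\{\frac{2\beta}{1-\beta\Pi_{k-1}}+\kappa\Big\}.
$$

By Lemma 1 and the Cauchy–Schwarz inequality, $|\beta\Pi_k|\le1-\delta$. Moreover $\Pi_k-\Pi_{k-1}=O(1/p)$. Taylor's formula for the logarithm turns the sum into a telescoping one:

$$
\frac1p\sum_{k=1}^p\vartheta_k=-2\log(1-\beta\Pi_p)+\kappa\Pi_p+O(1/p)=2\ell+h+o(1).
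$$

These functions are bounded and analytic on $\Omega^2$. By Vitali's theorem their convergence is locally uniform, together with their derivatives. Thus $v_p(f)$ tends to the variance in Theorem 1.

The limit exists whenever $\kappa$ converges. Indeed, for $z\in\mathbb C^+$ every limit point of $s_p(z)$ solves the limiting form of (2). That solution is unique, so $s_p$ and $\Pi_p$ converge.

Theorem 2 and (19) now give the limit of $G_p(f)$ for $f$ real on the real axis. Since $G_p$ is linear, the Cramér–Wold device gives joint convergence. A general $f\in\mathcal M$ equals $g_1+ig_2$, with $g_1,g_2\in\mathcal M$ real on the real axis, and the covariance formula extends bilinearly. This proves Theorem 1. ∎

Finally, we justify Remark 1. Reversing the sign in (4) replaces $d_p$ by $-d_p$. This adds $-2\mathcal A_p\dot u\langle A^3\Gamma_z^3\rangle+o(1)$ to (18). For identity $A$ and $B$, the limit of this term is $2(\nu_4-2)z^{-5}+O(|z|^{-7})$ at infinity. Hence $G_p(x^4)$ is shifted by $2(\nu_4-2)+o(1)$.
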